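# Sharp well-posedness for the periodic KdV equation with modulated dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the periodic KdV equation with a $(\rho,\gamma)$-irregular modulation, $\rho\ge1$, $\gamma>\frac12$, is globally well-posed in the whole known range $s\ge-\rho$ of local well-posedness. We also enlarge the global range for $\frac12<\rho<1$. When the modulation is a fractional Brownian motion of any Hurst index $H\in(0,1)$, we find the exact threshold. The equation is globally well-posed in $H^s(\mathbb T)$ for $s>-\frac1{2H}$, and norm inflation occurs for $s\le-\frac1{2H}$.

## 1. Introduction

We consider real, mean-zero solutions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ of
$$\partial_tu+\partial_x^3u\cdot\partial_tw=\partial_x(u^2),\qquad u(0)=u_0,\tag{1.1}$$
where $w$ is continuous and $w_0=0$. Put $U_t=e^{-w_t\partial_x^3}$ and $v(t)=U_t^{-1}u(t)$. Equation (1.1) means
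$$v(t)=u_0+\int_0^tB_r(v(r),v(r))\,dr,\qquad \widehat{B_t(f,g)}(n)=in\!\!\sum_{n_1+n_2=n}\!\!e^{-3inn_1n_2w_t}\hat f(n_1)\hat g(n_2).\tag{1.2}$$
The path $w$ is *$(\rho,\gamma)$-irregular* if for every $T$
$$\Big|\int_Ie^{iaw_t}dt\Big|\le C_T|I|^\gamma\langle a\rangle^{-\rho}\qquad\text{for all }a\in\mathbb R\text{ and all intervals }I\subset[0,T].\tag{1.3}$$
Throughout, $\frac12<\gamma<1$. Catellier and Gubinelli [5] proved that, for each $\rho<\frac1{2H}$, fractional Brownian motion (fBm) of Hurst index $H$ is almost surely $(\rho,\gamma)$-irregular for some such $\gamma$.

### Previous results

Chouk, Gubinelli, Li, Li and Oh [1, Theorem 1.3] proved that, for $\rho\ge\frac12$, (1.1) is locally well-posed in $H^s(\mathbb T)$, with $v\in C^\gamma_tH^s_x$, when
$$s\ge-\rho\quad\text{and}\quad s>-\tfrac32(2\rho-1).\tag{1.4}$$
Robert [3] obtained the same range by another method, and unconditional uniqueness is studied in [4]. For fBm, (1.4) gives $s>\max(-\frac1{2H},\frac32-\frac3{2H})$.

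The global result of [1] covers a part of (1.4) with $s>-\frac32$. The best previous global result is due to Greco, Gubinelli, Liu and Oh [2]. For $\rho>\frac12$ it requires
$$s\ge-\rho\quad\text{and}\quad s>-\tfrac32\gamma(2\rho-1).\tag{1.5}$$
When $\gamma<\frac{\sqrt5-1}2$ and $\rho\ge\frac{3(1-\gamma)^2}{2(1-\gamma-\gamma^2)}$, it also requires
$$s>-\frac{4\rho(2\gamma-1)+3(1-\gamma)^2}{2(3\gamma-1-\gamma^2)}.\tag{1.6}$$
For Brownian motion this gives $s>-\frac34$, while the local theory reaches $s>-1$. I know of no previous ill-posedness result for (1.1) on $\mathbb T$ with fBm modulation.

### New results

**Theorem 1.** *Let $w$ be $(\rho,\gamma)$-irregular with $\rho>\frac12$. Then (1.1) is globally well-posed in $H^s(\mathbb T)$, in the solution class of [1], whenever*
$$s\ge-\rho\quad\text{and}\quad s>-\big(\tfrac52-\gamma\big)\gamma(2\rho-1).\tag{1.7}$$
*In particular, if $\rho\ge1$, it is globally well-posed for every $s\ge-\rho$.*

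The last assertion holds because $1<(\frac52-\gamma)\gamma<\frac32$. Theorem 1 removes (1.6), and it weakens the second condition in (1.5) for every $\gamma$.

**Theorem 2.** *Let $w$ be fBm of index $H\in(0,1)$, and put $\beta=\frac1{2H}$.*

*(a) Let $s>-\beta$. There is $b>\frac12$ such that, almost surely, for every $u_0\in H^s$ equation (1.2) has a unique solution $v\in H^b([0,T];H^s)$. Here $T>0$ depends only on $w$ and $\|u_0\|_{H^s}$, and the solution map is Lipschitz on bounded sets.*

*(b) Let $s>-\beta$. For every $u_0\in H^s$, this solution is almost surely global. If $H\le\frac12$, the null set can be chosen independently of $u_0$.*

*(c) Almost surely there are smooth solutions $u^{(k)}$ and times $t_k\to0$ such that*
$$\|u^{(k)}(0)\|_{H^{-\beta}}\to0,\qquad|\widehat{u^{(k)}}(t_k,1)|\to\infty.$$
*Thus (1.1) is ill-posed in $H^s$ for every $s\le-\beta$.*

In (a), the integral in (1.2) is the absolutely convergent sum of its dyadic frequency blocks. The solutions are limits of smooth solutions, so they agree with those of [1] where both are defined.

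Part (a) improves the known local range for every $H>\frac23$. For Brownian motion, (b) and (c) say that (1.1) is globally well-posed exactly when $s>-1$. Part (c) also shows that the condition $s\ge-\rho$ cannot be relaxed in any statement valid for all $\gamma>\frac12$: given $s<-\rho$, take $\rho<\beta\le-s$.

Two questions are left open. For some pairs $(\rho,\gamma)$ with $\rho<1$, a gap remains between (1.4) and (1.7). For $H>\frac12$, we do not prove that the null set in (b) is independent of the datum.

### Methods

Theorem 1 uses the $I$-method [6], as do [1, 2]. The gain comes from estimating each part of the energy flux on its own time scale. Frequency-dependent time scales are familiar from [3, 12].

Part (a) of Theorem 2 uses Bourgain's spaces [7] and a bound for the injective norm of a random tensor, which removes a loss of half a derivative. Bounds of this kind are known for independent entries [9]. Our entries are dependent, and we give a direct proof. Part (b) uses a time-delay argument in the spirit of stochastic sewing [10]. Part (c) combines the usual high-to-low frequency transfer (compare [11] and [1, Remark 4.5]) with a martingale approximation in the style of Gordin.

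## 2. Preliminaries

Besides the irregularity of fBm, we use two results from [1, Theorem 1.3, Remark 1.4, Section 6].

* Under (1.4), the local existence time depends only on the $H^s$ norm of the datum and on $C_T$. The solution map is locally Lipschitz.
* If $\rho>\frac12$, smooth data give unique global solutions with $v(t)\in H^k$ for all $k$.

These *smooth solutions* $v$ are $C^1$ in time and satisfy (1.2) classically. By their construction, $v|_{[0,t]}$ is a measurable function of $w|_{[0,t]}$.

We write $\|\cdot\|$ for the $L^2(\mathbb T)$ norm. In Sections 2–6, $K,K_j,L,M,N$ belong to $\{1,2,4,\dots\}$, and $f_K$ is the part of $f$ with frequencies $K\le|n|<2K$. We only consider triples $\mathbf K=(K_0,K_1,K_2)$ for which $n_0=n_1+n_2$ has a solution with $K_j\le|n_j|<2K_j$. For such a triple set
$$K=\min K_j,\qquad M=\max K_j,\qquad A=K_0K_1K_2,\qquad B^{\mathbf K}_t(f,g)=\big(B_t(f_{K_1},g_{K_2})\big)_{K_0}.$$
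The two largest entries are at least $M/2$, so $A\sim KM^2$. By Young's convolution inequality,
$$\text{a bilinear multiplier on the block }\mathbf K\text{ with symbol bounded by }1\text{ has }L^2\times L^2\to L^2\text{ norm}\lesssim K^{1/2}.\tag{2.1}$$

Given $\sigma>0$ and a large $N$, write $L_+=\max(L,N)$. Fix a smooth, even, positive function $\mu$, equal to $1$ on $[-1,1]$ and to $|\xi|^{-2\sigma}$ for $|\xi|\ge2$. Define
$$\|f\|_N^2=N^{-2\sigma}\sum_n\mu(n/N)|\hat f(n)|^2\sim\sum_LL_+^{-2\sigma}\|f_L\|^2.$$
For fixed $N$ this norm is equivalent to the $H^{-\sigma}$ norm. Also $\|f\|_N\lesssim\|f\|_{H^{-\sigma}}$ uniformly in $N$, and $\|f\|_N\to0$ as $N\to\infty$ for each $f\in H^{-\sigma}$.

Let $\varphi(\xi)=N^{-2\sigma}\xi\mu(\xi/N)$ and $\Psi=\varphi(n_1)+\varphi(n_2)+\varphi(n_3)$. By symmetrization, smooth solutions satisfy
$$\frac d{dt}\|v\|_N^2=Q_t(v,v,v),\qquad Q_t(f_1,f_2,f_3)=-\frac{2i}3\sum_{n_1+n_2+n_3=0}\Psi\,e^{3in_1n_2n_3w_t}\prod_j\hat f_j(n_j).\tag{2.2}$$
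Let $Q^{\mathbf K}_t$ denote the dyadic blocks of $Q_t$. On the block $\mathbf K$,
$$\Psi=0\ \text{ if }M<N,\qquad|\Psi|\lesssim KK_+^{-2\sigma}.\tag{2.3}$$
The first claim follows from $n_1+n_2+n_3=0$. For the second, let $|n_1|$ be smallest. Then $n_2$ and $-n_3=n_1+n_2$ have the same sign and modulus at least $K$. Apply the mean value theorem to $\varphi(n_2)-\varphi(-n_3)$, using $|\varphi'(\xi)|\lesssim\max(|\xi|,N)^{-2\sigma}$.

Finally we recall Young's integral estimate. Let $\mathcal L_t$ be multilinear maps with $\|\int_J\mathcal L_tdt\|\le c|J|^\gamma$ for all intervals $J\subset I$, and let $\alpha+\gamma>1$. With $[\cdot]_\alpha$ the Hölder seminorm on $I$,
$$\Big\|\int_I\mathcal L_t(f_1(t),\dots,f_k(t))dt\Big\|\lesssim c|I|^\gamma\Big(\prod_j\|f_j\|_\infty+|I|^\alpha\sum_i[f_i]_\alpha\prod_{j\ne i}\|f_j\|_\infty\Big).\tag{2.4}$$
To see this, freeze the $f_j$ at the left endpoints of the $n$th dyadic partition of $I$. Consecutive approximations differ by $O(2^{n(1-\alpha-\gamma)})$ times the right side. We apply (2.4) only to functions smooth in $x$ and $C^1$ in $t$, for which the approximations converge to the ordinary integral.

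## 3. Proof of Theorem 1

The case $s\ge0$ is in [1]. Put $\sigma=-s>0$ and $q=2\rho-1$. Then
$$\sigma\le\rho,\qquad\sigma/\gamma<2\rho,\qquad\sigma/\gamma<(\tfrac52-\gamma)q,\qquad\sigma<\tfrac32q.\tag{3.1}$$
In particular (1.4) holds. Fix $T$. Constants may depend on $T$ and $w$, but not on $N$. Let $\Theta$ be the operator that multiplies $f_L$ by $\Theta_L=\min(L,N)^q$.

**Step 1: a smoothing estimate.** We claim that, for $I\subset[0,T]$,
$$\Big\|\Theta\int_IB_t(f,g)dt\Big\|_N\lesssim N^\sigma|I|^\gamma\|f\|_N\|g\|_N.\tag{3.2}$$
By (1.3) and (2.1), the block $\mathbf K$ has norm at most a constant times $|I|^\gamma$ times
$$\Theta_{K_0}K_0\,K^{1/2}(KM^2)^{-\rho}\,(K_{1+}K_{2+}/K_{0+})^\sigma.$$
This is $\lesssim d_K:=\Theta_KK^{-3q/2}K_+^\sigma$. Indeed, if $K_0\sim M$, use $\Theta_MM^{-q}\le\Theta_KK^{-q}$. If $K_0=K$, use that $M^{-2\rho}M_+^{2\sigma}$ is nonincreasing in $M$.

Pair with a test function. For fixed $K$, sum over the two comparable frequencies by Cauchy–Schwarz. Since $q>0$ and $\sigma<\frac32q$, we have $\sum_Kd_K\lesssim N^\sigma$. This proves (3.2).

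**Step 2: high frequencies move slowly.** Let $v$ be a smooth solution with $\|v\|_N\le1$ on $[0,T_1]\subset[0,T]$. Set $\delta=c_0N^{-\sigma/\gamma}$. On a subinterval of length at most $\delta$, let $D=\delta^\gamma[\Theta v]_\gamma<\infty$, measured in $\|\cdot\|_N$. Since $\Theta_L\ge1$, (2.4) and (3.2) give
$$D\lesssim N^\sigma\delta^\gamma(1+D).$$
Hence $D\le1$ if $c_0$ is small. Adding over such subintervals gives
$$\|\Theta(v(t)-v(r))\|_N\lesssim(|t-r|/\delta)^\gamma+|t-r|/\delta,\qquad r,t\in[0,T_1].$$
Therefore $v_{\ge K}=\sum_{L\ge K}v_L$ satisfies
$$\|v_{\ge K}(t)-v_{\ge K}(r)\|_N\lesssim(|t-r|/\ell_K)^\gamma\qquad\text{for }|t-r|\le\ell_K:=\delta\Theta_K.\tag{3.3}$$

**Step 3: the flux.** Let $Q^{(K)}$ be the sum of the blocks $Q^{\mathbf K}$ whose smallest entry is $K$. Only $M\ge K_+$ contributes. By (1.3), (2.1) and (2.3), the integral of such a block over $I$ has norm, relative to $\|\cdot\|_N$, at most a constant times
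$$|I|^\gamma\,KK_+^{-2\sigma}\cdot K^{1/2}(KM^2)^{-\rho}\cdot K_+^\sigma M^{2\sigma}\le|I|^\gamma c_K,\qquad c_K:=K^{3/2-\rho}K_+^{\sigma-2\rho}.$$
By Cauchy–Schwarz in $M$, the same bound holds for $\int_IQ_t^{(K)}dt$.

The form $Q^{(K)}$ only involves $v_{\ge K}$. Apply (2.4) and (3.3) on intervals of length at most $\ell_K$ and add the results:
$$\Big|\int_0^{T_1}Q^{(K)}_t(v,v,v)dt\Big|\lesssim c_K(1+\ell_K^{\gamma-1})\lesssim c_K\big(1+N^{\sigma/\gamma-\sigma}\Theta_K^{\gamma-1}\big).$$
For $K\le N$, each of the two terms is a power of $K$, and so is largest at $K=1$ or $K=N$. For $K\ge N$, both decay geometrically. Thus
$$\big|\|v(T_1)\|_N^2-\|v(0)\|_N^2\big|\lesssim\big(N^{\sigma-3q/2}+N^{\sigma/\gamma-2\rho}+N^{\sigma/\gamma-(5/2-\gamma)q}\big)\log N.\tag{3.4}$$
All three exponents are negative by (3.1).

**Step 4: conclusion.** Given $u_0\in H^s$, choose $N$ so that $\|u_0\|_N\le\frac12$ and the bound in (3.4) is at most $\frac12$. By continuity in time, the smooth solutions whose data are the Fourier truncations of $u_0$ satisfy $\|v\|_N\le1$ on $[0,T]$. They are therefore uniformly bounded in $H^s$. The local theory can now be iterated with a fixed time step. It shows that they converge to a solution on $[0,T]$ with datum $u_0$, with locally Lipschitz dependence. Since $T$ is arbitrary, Theorem 1 follows. ∎

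## 4. A random tensor estimate

From now on $w$ is fBm, given by the Mandelbrot–van Ness representation
$$w_t=c_H\int_{-\infty}^t\big((t-r)^{H-1/2}-(-r)^{H-1/2}\mathbf 1_{r<0}\big)dW_r.$$
Let $\mathcal F_t$ be the completed filtration generated by the increments of $W$ up to time $t$, and let $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$. For $0\le r<t$, the conditional law of $w_t$ given $\mathcal F_r$ is Gaussian, with variance a constant multiple of $(t-r)^{2H}$. Hence
$$|\mathbb E_re^{iaw_t}|=e^{-ca^2(t-r)^{2H}}.\tag{4.1}$$
Also, the conditional density $p_{t|r}$ of $w_t$ modulo $2\pi$ satisfies $p_{t|r}\lesssim(t-r)^{-H}$ when $t-r\le1$.

**Proposition 3.** *Let $\rho_1<\beta$ and $1\le p<\infty$. For every interval $I\subset\mathbb R_+$ with $|I|\le1$ and every deterministic function $\psi$ with $|\psi|\le1$,*
$$\bigg\|\,\Big\|\int_I\psi(t)B^{\mathbf K}_tdt\Big\|_{L^2\times L^2\to L^2}\bigg\|_{L^p(\Omega)}\lesssim K_0A^{-\rho_1}\min\big(1,(K|I|)^{1/2}\big).$$

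*Proof.* Choose $\rho_2$ with $\max(\rho_1,\frac12)<\rho_2<\beta$, and put $h=A^{-2\rho_2}\le A^{-1}$. It suffices to prove the estimate with $A^{3\varepsilon}h^{1/2}$ in place of $A^{-\rho_1}$, for every $\varepsilon>0$. If $|I|\le h$, the trivial bound $K_0K^{1/2}|I|$ from (2.1) suffices. Otherwise divide $I$ into consecutive intervals $I_j=[t_j,t_{j+1}]$, $j\ge0$, of length $h$, the last possibly shorter.

*Martingale decomposition.* For $F(y)=\sum_{A\le|a|\le24A}c_ae^{iay}$, with $a\in\mathbb Z$, put
$$X(F)=\int_I\psi F(w_t)dt,\qquad X_j=\int_{I_j}\psi F(w_t)dt,\qquad d_j=X_j-\mathbb E_{t_{j-1}}X_j\quad(j\ge1).$$
Since $A^2h^{2H}$ is a positive power of $A$, (4.1) gives
$$X(F)=\sum_{j\ge1}d_j+O(h\|c\|_{\ell^1}),\qquad|d_j|\le2h\|c\|_{\ell^1}.\tag{4.2}$$
The $d_j$ with $j$ of a fixed parity are martingale differences.

For $F=e^{iay}$, Burkholder's inequality gives $\|X(F)\|_{L^m(\Omega)}\lesssim_m(h|I|)^{1/2}$. Taking the maximum over $a$ costs a factor $A^{1/m}$. With $m$ large and (2.1), this proves the bound containing $(K|I|)^{1/2}$. It remains to prove the other bound.

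*A variance bound uniform in $F$.* Let
$$\ell_j(y)=\int_{I_j}p_{t|t_{j-1}}(y)dt,\qquad\ell=\sum_{j\ge1}\ell_j.$$
By Cauchy–Schwarz,
$$\sum_j\mathbb E_{t_{j-1}}|d_j|^2\le h\int_{\mathbb T}|F|^2\ell\,dy.$$
The variable $\ell_j(y)$ is $\mathcal F_{t_{j-1}}$-measurable, and
$$\mathbb E_{t_{j-1}}\sum_{k\ge j}\ell_k(y)=\int_{I\cap[t_j,\infty)}p_{t|t_{j-1}}(y)dt\le C.$$
Expand $\ell^m$ over ordered indices and condition successively (Khasminskii's argument). This gives $\mathbb E\,\ell(y)^m\le m!\,C^m$. So the event $\mathcal G=\{\|\ell\|_{L^m(\mathbb T)}\le A^\varepsilon\}$ fails with probability $O_m(A^{-\varepsilon m})$.

Take $m\ge1/\varepsilon$. On $\mathcal G$, Hölder's inequality and $\|F\|_\infty^2\lesssim A\|c\|_{\ell^2}^2$ give $\int|F|^2\ell\lesssim A^{2\varepsilon}\|c\|_{\ell^2}^2$ for every $F$.

Freedman's inequality [8] states that, for a real martingale starting at $0$ with increments bounded by $d$, the probability that it exceeds $C(\sqrt{xV}+xd)$ in modulus while its predictable variance is at most $V$ is at most $2e^{-x}$. Apply it to the real and imaginary parts of each parity class in (4.2). For $x\ge1$,
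$$\mathbb P\Big(\mathcal G\cap\big\{|X(F)|>C\big(A^\varepsilon\sqrt{xh}\,\|c\|_{\ell^2}+xh\|c\|_{\ell^1}\big)\big\}\Big)\lesssim e^{-x}.\tag{4.3}$$

*Testing on indicator functions.* Take nonempty sets $S_j\subset\{K_j\le|n|<2K_j\}$. Put $k=\max|S_j|$ and $\nu=|S_0||S_1||S_2|\le8A$. Let $c_a$ count the triples in $S_0\times S_1\times S_2$ with $n_0=n_1+n_2$ and $-3n_0n_1n_2=a$.

Any two coordinates determine the third, so $\|c\|_{\ell^1}\le\nu/k$. The divisor bound gives $\|c\|_{\ell^\infty}\lesssim A^\varepsilon$, so $\|c\|_{\ell^2}^2\lesssim A^\varepsilon\nu/k$.

For given $k$ there are at most $(8A)^k$ choices of the three sets. Use (4.3) with $x=Dk\log(8A)$, where $D$ is a large constant, and take a union bound over $k$ and the sets. Outside an event of probability $O(A^{1-D}+A^{-\varepsilon m})$, every choice satisfies
$$|X(F)|\lesssim A^{2\varepsilon}\big((h\nu)^{1/2}+h\nu\big)\lesssim A^{2\varepsilon}h^{1/2}\prod_j|S_j|^{1/2}.\tag{4.4}$$
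Here we used $h\nu\le8$.

Now $X(F)$ is the value on $(\mathbf 1_{S_0},\mathbf 1_{S_1},\mathbf 1_{S_2})$ of the trilinear form of $\int_I\psi B_t^{\mathbf K}dt$, with the factor $in_0$ removed. A nonnegative sequence $f$ supported on at most $2A$ points satisfies
$$f=\int_0^\infty\mathbf 1_{\{f>\lambda\}}d\lambda,\qquad\int_0^\infty|\{f>\lambda\}|^{1/2}d\lambda\lesssim\|f\|_{\ell^2}\log(2A).$$
So (4.4) bounds the operator norm by $CK_0A^{3\varepsilon}h^{1/2}$. On the exceptional event use the trivial bound, and take $D$ and $m$ large in terms of $p$. ∎

## 5. Proof of Theorem 2(a)

Fix $\frac12<\sigma<\rho<\beta$ with $s>-\sigma$. For dyadic $N$ put
$$\delta=N^{-2\rho},$$
and call $[j\delta,(j+1)\delta]$, $j\ge0$, the *grid intervals*. Let $p$ be large, as specified below, and fix $\frac12<b<\frac12+\frac1p$.

For a grid interval $I=[t_0,t_0+\delta]$, let $\|v\|_{Y(I)}$ be the Sobolev–Slobodeckij $H^b([0,1])$ norm of $t\mapsto v(t_0+\delta t)$, with values measured in $\|\cdot\|_N$. Define $Y^s(I)$ in the same way from the norm $(\sum_LL_+^{2s}\|f_L\|^2)^{1/2}$. Extension in time and Fourier inversion give
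$$v(t_0+\delta t)=\int_{\mathbb R}e^{i\tau t}f^\tau d\tau\quad(0\le t\le1),\qquad\int\|f^\tau\|_Nd\tau\lesssim\|v\|_{Y(I)}.\tag{5.1}$$

**Lemma 4.** *There are random constants $\eta(I)$ with $\|\eta(I)\|_{L^p(\Omega)}\lesssim N^{\sigma-\rho}$ such that $\mathcal I(v,v')=\sum_{\mathbf K}\int_{t_0}^{\,\cdot}B_t^{\mathbf K}(v,v')dt$ converges absolutely and*
$$\|\mathcal I(v,v')\|_Y\le\eta\|v\|_Y\|v'\|_Y,\qquad\|\mathcal I(v,v')\|_{Y^s}\le\eta\big(\|v\|_Y\|v'\|_{Y^s}+\|v\|_{Y^s}\|v'\|_Y\big).$$

*Proof.* Let $z_{\mathbf K}(\tau)$ be the $L^2\times L^2\to L^2$ norm of $\delta\int_0^1e^{-i\tau t}B^{\mathbf K}_{t_0+\delta t}dt$. Fix $\rho_1\in(\rho,\beta)$. Proposition 3 gives
$$\|z_{\mathbf K}(\tau)\|_{L^p(\Omega)}\lesssim\mathfrak b:=K_0A^{-\rho_1}\min(1,(K\delta)^{1/2}).$$
We also have the crude bounds $\|B_t^{\mathbf K}\|\lesssim A^2$ and $\|B^{\mathbf K}_t-B^{\mathbf K}_r\|\lesssim A^3|w_t-w_r|$. Translating the integration variable by $\pi/\tau$ therefore gives $\|z_{\mathbf K}(\tau)\|_{L^p(\Omega)}\lesssim\delta A^3|\tau|^{-H}$.

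Since $\mathfrak b\ge\delta A^{-\beta}$, these combine to give the bound $\mathfrak b\min(1,A^{3+\beta}|\tau|^{-H})$. For $p$ large it follows that
$$\|z_{\mathbf K}\|_{L^p(\Omega\times\mathbb R)}\lesssim\mathfrak b\,A^{(3+\beta)/(Hp)}\le K_0A^{-\rho}\min(1,(K\delta)^{1/2}).\tag{5.2}$$

Let $F(t)=\delta\mathbf 1_{[0,1]}(t)B^{\mathbf K}(v,v')(t_0+\delta t)$. The standard estimate for a primitive, followed by Hölder's inequality with $b<\frac12+\frac1p$, gives
$$\Big\|\int_0^{\,\cdot}F\Big\|_{H^b([0,1];L^2)}\lesssim\|F\|_{H^{b-1}(\mathbb R;L^2)}\lesssim\|\mathscr F_tF\|_{L^p_\tau L^2_x},$$
where $\mathscr F_t$ is the Fourier transform in time. By (5.1) and Minkowski's inequality, the right side is
$$\lesssim\|z_{\mathbf K}\|_{L^p_\tau}K_{1+}^\sigma K_{2+}^\sigma\|v\|_Y\|v'\|_Y.$$
The first estimate of the lemma thus holds with
$$\eta(I)=C\sum_{\mathbf K}\|z_{\mathbf K}\|_{L^p_\tau}(K_{1+}K_{2+}/K_{0+})^\sigma.$$
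So does the second, because $K_{0+}^{s+\sigma}\lesssim K_{1+}^{s+\sigma}+K_{2+}^{s+\sigma}$.

To bound $\eta$, insert (5.2) and sum over $M$. When $K_0\sim M$, use $\sum_MM^{1-2\rho}\lesssim1$. When $K_0=K$, use $\sum_{M\ge K}M^{-2\rho}M_+^{2\sigma}\lesssim K^{-2\rho}K_+^{2\sigma}$ and $K^{1-2\rho}\le1$. We obtain
$$\|\eta(I)\|_{L^p(\Omega)}\lesssim\sum_KK^{-\rho}K_+^\sigma\min(1,(K\delta)^{1/2})\lesssim N^\sigma\delta^{1/2}+\sum_{K>N}K^{\sigma-\rho}\lesssim N^{\sigma-\rho}.\qquad∎$$

Fix $T\ge1$, and let $\eta_N$ be the maximum of $\eta(I)$ over the grid intervals meeting $[0,T]$. For $p$ large,
$$\mathbb P\big(\eta_N>N^{(\sigma-\rho)/2}\big)\lesssim_TN^{2\rho-p(\rho-\sigma)/2}\le N^{-1}.$$
By Borel–Cantelli, almost surely $\eta_N\to0$ for every $T$.

Lemma 4 and Picard iteration give the following statement.

**(L)** *If $\|v(t_0)\|_N\le R$ and $\eta(I)\le1/(8R)$, there is a unique solution on $I$ with $\|v\|_{Y(I)}\le2R$, and it is Lipschitz in the datum. If $v(t_0)\in H^s$, the solution lies in $Y^s(I)$, with Lipschitz dependence on bounded subsets of $H^s$.*

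Since $\|u_0\|_N\lesssim\|u_0\|_{H^s}$ uniformly in $N$, taking $N$ large gives existence and Lipschitz dependence.

A function in $H^b([0,T];H^s)$ has $Y(I)$ norms bounded uniformly in $N$ and $I\subset[0,T]$, because $b>\frac12$. Applying (L) on successive grid intervals and letting $N\to\infty$ proves uniqueness in the whole class. The same iteration gives locally Lipschitz dependence on every compact subinterval of the maximal interval of existence. ∎

## 6. Proof of Theorem 2(b)

Suppose first that $H\le\frac12$. Then $2\beta-1\ge\beta$, so any $s>-\beta$ satisfies (1.7) for $\rho<\beta$ close enough to $\beta$. Theorem 1 gives, almost surely, global bounds for all data and their Fourier truncations. By (L), the solutions of part (a) are global.

Now let $H>\frac12$. Keep the notation of Section 5, so that $\frac12<\sigma<\rho<\beta<1$. Fix $T,\Lambda\ge1$. Let $\Omega_0$ be the event that $\eta_N\le\frac18$ and
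$$\Big|\int_Je^{iaw_t}dt\Big|\le\Lambda|J|^{1/2}|a|^{-\rho}\qquad(J\subset[0,T],\ a\ne0).\tag{6.1}$$
Its probability is close to $1$ when $\Lambda$ and $N$ are large. Constants below may depend on $T$ and $\Lambda$, but not on $N$ or the datum.

**Proposition 5.** *For $N$ large and any smooth deterministic $u_0$ with $\|u_0\|_N\le\frac12$,*
$$\mathbb P\Big(\sup_{[0,T]}\|v\|_N\ge1\Big)\le3\,\mathbb P(\Omega_0^c)+CN^{2\sigma-2\rho}(\log N)^2.$$

*Proof.* Let $\pi_t=\mathbb P(\Omega_0|\mathcal F_t)$, a continuous martingale, and define the stopping time
$$\theta=T\wedge\inf\{t\ge0:\ \|v(t)\|_N\ge1\text{ or }\pi_t\le\tfrac12\}.$$
Doob's inequality gives $\mathbb P(\inf_t\pi_t\le\frac12)\le2\mathbb P(\Omega_0^c)$. If $X\ge0$ is $\mathcal F_\theta$-measurable and vanishes on $\{\theta=0\}$, then
$$\mathbb EX\le2\,\mathbb E[X\pi_\theta]=2\,\mathbb E[X\mathbf 1_{\Omega_0}].\tag{6.2}$$
Extend $v$ by $u_0$ to negative times, and write $v^h(t)=v(t-h)$.

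**Step 1: pathwise estimates on $\Omega_0$.** Let $\Pi$ be any bilinear Fourier multiplier with symbol bounded by $1$. We claim that, for $J\subset[0,T]$,
$$\int_J\|\Pi(U_tf_L,U_tg)\|^2dt\lesssim\big(|J|+|J|^{1/2}L^{-\rho}\big)\|f_L\|^2\|g\|^2.\tag{6.3}$$
Expand the square as a sum over $n_1+n_2=n_3+n_4$, with $|n_1|\ge L$. The oscillating factor is $e^{3ijklw_t}$, where
$$j=n_1+n_2,\qquad k=n_1-n_3,\qquad l=n_1-n_4.$$
If any one of $j,k,l$ is fixed, the sum of the absolute values of the coefficients is at most $\|f_L\|^2\|g\|^2$, by Cauchy–Schwarz. Thus the terms with $jkl=0$ give the first part of (6.3). For the others, $j+k+l=2n_1$ implies
$$|jkl|^{-\rho}\lesssim L^{-\rho}\min(|j|,|k|,|l|)^{-2\rho}.$$
Use (6.1) and sum over the smallest variable, which is possible since $2\rho>1$. This proves (6.3).

On $\Omega_0$, (L) gives $\|v\|_{Y(I)}\le2$ for every grid interval starting in $[0,\theta]$. Let $0\le h,h'\le\delta$. An interval $J\subset[0,\theta]$ with $|J|\le\delta$ splits into $O(1)$ pieces on which $v^h$ and $v^{h'}$ have representations of the form (5.1). So (6.3) transfers to these functions by Minkowski's inequality. Sum over $O(\delta^{-1})$ intervals and use $1+\delta^{-1/2}L^{-\rho}\lesssim(L_+/L)^2$. This gives
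$$\|\Pi(U_tv^h_L,U_tv^{h'}_{L'})\|_{L^2([0,\theta]\times\mathbb T)}\lesssim(L_+/L)\,L_+^\sigma(L'_+)^\sigma.\tag{6.4}$$
Transferring (6.3) in one factor only, with a test function as the other factor, gives by duality
$$\Big\|\int_JB^{\mathbf K}_t(g(t),v^h(t))dt\Big\|\lesssim K_0K_{2+}^\sigma|J|^{1/4}\|g_{K_1}\|_{L^2(J\times\mathbb T)}.\tag{6.5}$$
Both estimates also hold with the arguments interchanged. Finally,
$$\|v_L-v_L^h\|_{L^2([0,\theta]\times\mathbb T)}\lesssim(h/\delta)^{1/2}L_+^\sigma.\tag{6.6}$$
Indeed, each grid interval contributes $O(hL_+^{2\sigma})$ to the square of this norm. On its initial part of length $h$, use the supremum bound. On the rest, the $H^b$ bound gives $\delta(h/\delta)^{2b}L_+^{2\sigma}\le hL_+^{2\sigma}$.

**Step 2: cancellation for delayed terms.** Fix a block with $M\ge N$, and put $h_A=A^{-2\rho}$. Then $h_A\lesssim\delta^2$ and $Kh_A\le1$. Consider either of the pairs
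$$G_t=\mathbf 1_{\{t\le\theta+h_A\}}B_t^{\mathbf K}(v^{h_A},v^{h_A}),\qquad\Gamma=K_0K_{1+}^\sigma K_{2+}^\sigma,$$
$$G_t=\mathbf 1_{\{t\le\theta+h_A\}}Q_t^{\mathbf K}(v^{h_A},v^{h_A},v^{h_A}),\qquad\Gamma=KK_+^{-\sigma}M^{2\sigma}.$$
By (2.1) and (2.3), $\|G_t\|\lesssim K^{1/2}\Gamma$. Use this on $[\theta,\theta+h_A]$, and use (6.2) and (6.4) on $[0,\theta]$. We get
$$\mathbb E\int_0^\infty\|G_t\|^2dt\lesssim\Gamma^2.$$

We can write $G_t=\sum_{|a|\ge A}e^{iaw_t}g_a(t)$. Here $g_a(t)$ is $\mathcal F_{t-h_A}$-measurable for $t\ge h_A$, and $\sum_a\|g_a(t)\|\lesssim A\Gamma$. If $t\ge r+h_A$, conditioning on $\mathcal F_{t-h_A}$ and using (4.1) gives
$$|\mathbb E\langle G_r,G_t\rangle|\lesssim A^2\Gamma^2e^{-cA^{2-4H\rho}}\lesssim h_A\Gamma^2.$$
Hence, for every deterministic interval $J\subset\mathbb R_+$,
$$\mathbb E\Big\|\int_JG_tdt\Big\|^2\lesssim h_A\Big(\mathbb E\int_J\|G_t\|^2dt+|J|^2\Gamma^2\Big).$$
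Apply this with $J=[0,T+1]$, noting that $\|\int_\theta^{\theta+h_A}G\|\lesssim h_A^{1/2}\Gamma$. Apply it also with $J_t=[\max(t-h,0),t]$, where $h\le1$. We obtain
$$\mathbb E\Big\|\int_0^\theta G\Big\|^2\lesssim h_A\Gamma^2,\qquad\int_0^T\mathbb E\Big\|\int_{J_t}G\Big\|^2dt\lesssim hh_A\Gamma^2.\tag{6.7}$$

**Step 3: improved time regularity.** Write $\|g\|_*^2=\mathbb E[\mathbf 1_{\Omega_0}\int_0^\theta\|g(t)\|^2dt]$. We claim that, for $h\lesssim\delta^2$,
$$\|v_L-v_L^h\|_*\lesssim L_+^\sigma\big(h^{1/2}+hN^\sigma L_+\log N\big).\tag{6.8}$$
By (1.2), $v_L-v_L^h$ is the sum of the functions $D_{\mathbf K}(t)=\int_{J_t}B^{\mathbf K}_r(v,v)dr$ over the blocks with $K_0=L$.

There are $O(\log N)$ such blocks with $\min(K_1,K_2)\le N$. In each of them the larger input frequency is $\gtrsim L$ and $\lesssim L_+$. Thus (6.4) gives $\|D_{\mathbf K}\|_*\lesssim hL_+N^\sigma L_+^\sigma$. These blocks account for the second term of (6.8).

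Suppose $K_1,K_2>N$, and put $\Gamma=LK_1^\sigma K_2^\sigma$. We show that
$$\|D_{\mathbf K}\|_*\lesssim(hh_A)^{1/2}\Gamma.\tag{6.9}$$
If $h\le h_A$, (6.4) gives the stronger bound $h\Gamma$. If $h>h_A$, write
$$B^{\mathbf K}(v,v)=B^{\mathbf K}(v^{h_A},v^{h_A})+B^{\mathbf K}(v-v^{h_A},v)+B^{\mathbf K}(v^{h_A},v-v^{h_A}).$$
The first term is covered by (6.7). By (6.5), Fubini's theorem and (6.6), each of the other two contributes at most a constant times
$$h^{1/4}\cdot h^{1/2}\cdot(h_A/\delta)^{1/2}\,\Gamma\lesssim(hh_A)^{1/2}\Gamma,$$
since $h\lesssim\delta^2$. This proves (6.9). The sum of these bounds is
$$h^{1/2}L^{1-\rho}\sum_{K_1,K_2>N}(K_1K_2)^{\sigma-\rho}\lesssim h^{1/2}L_+^\sigma,$$
because $1-\rho<\sigma$. This proves (6.8).

**Step 4: the flux.** By (2.2) and (2.3),
$$\|v(\theta)\|_N^2-\|u_0\|_N^2=\sum_{\mathbf K:\,M\ge N}\int_0^\theta Q_t^{\mathbf K}(v,v,v)dt.$$
In each block, replace the three factors by $v^{h_A}$ one at a time. The fully delayed term is bounded by (6.7).

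Each of the three error terms contains a factor $v_L-v_L^{h_A}$ with $L_+\le M$. At least one of its other two factors has frequency $\ge M/2\ge N/2$. Apply Cauchy–Schwarz, using (6.8) for the difference. For the other two factors use (6.4), with the symbol $\Psi$ normalized by (2.3). This gives
$$\mathbb E\Big[\mathbf 1_{\Omega_0}\Big|\int_0^\theta Q_t^{\mathbf K}(v,v,v)dt\Big|\Big]\lesssim KK_+^{-\sigma}M^{2\sigma}\big(h_A^{1/2}+h_AN^\sigma M\log N\big).$$
Since $h_A\sim(KM^2)^{-2\rho}$, the right side is comparable to
$$M^{2\sigma-2\rho}\Big(K^{1-\rho}K_+^{-\sigma}+(KM)^{1-2\rho}(N/K_+)^\sigma\log N\Big)\lesssim M^{2\sigma-2\rho}\log N.$$
Summing over $K\le M$ and $M\ge N$ gives
$$\mathbb E\Big[\mathbf 1_{\Omega_0}\big|\|v(\theta)\|_N^2-\|u_0\|_N^2\big|\Big]\lesssim N^{2\sigma-2\rho}(\log N)^2.$$
If $\sup_{[0,T]}\|v\|_N\ge1$ and $\inf_t\pi_t>\frac12$, then $\|v(\theta)\|_N=1$. Markov's inequality completes the proof of Proposition 5. ∎

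Now fix $u_0\in H^s$ and $\varepsilon>0$. Let $v^{(k)}$ be the smooth solutions whose data are the Fourier truncations of $u_0$. Choose first $\Lambda$ and then $N$ large. By Proposition 5, each of the events
$$\Omega_0\cap\Big\{\sup_{[0,T]}\|v^{(k)}\|_N\le1\Big\}$$
has probability at least $1-\varepsilon$. So, with probability at least $1-\varepsilon$, infinitely many of them occur.

On that event apply (L) on successive grid intervals. Inductively, the solution with datum $u_0$ is the limit of the corresponding subsequence of $v^{(k)}$. It therefore has $\|v\|_N\le1$ at each grid point in $[0,T]$, and continues in $H^s$ over the next interval. Thus it exists on $[0,T]$. Since $\varepsilon$ and $T$ are arbitrary, Theorem 2(b) follows. ∎

## 7. Proof of Theorem 2(c)

In this section $M$ ranges over all positive integers, $a=a_M=3M(M+1)$, and
$$Y_a(t)=a^\beta\int_0^te^{iaw_r}dr.$$

**Lemma 6.** *Let $0<\alpha<\frac12$. Almost surely, for every $\lambda\in\mathbb R$, some subsequence of $Y_{a_M}$ converges in $C^\alpha([0,1])$ to $t\mapsto\lambda t$.*

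*Proof.* For fixed $t$, Itô's formula gives
$$d_r\,\mathbb E_re^{iaw_t}=iac_H(t-r)^{H-1/2}\,\mathbb E_re^{iaw_t}\,dW_r,\qquad0\le r<t.$$
By stochastic Fubini,
$$Y_a(t)=\int_0^tG_a(r)dW_r+E_a(0)-E_a(t),\tag{7.1}$$
where
$$E_a(r)=a^\beta\int_r^\infty\mathbb E_re^{iaw_t}dt,\qquad G_a(r)=ic_Ha^{1+\beta}\int_r^\infty(t-r)^{H-1/2}\,\mathbb E_re^{iaw_t}dt.$$
By (4.1), $|E_a|\lesssim a^{-\beta}$ and $|G_a|\lesssim1$.

*Tightness.* For every finite $m$ we have $\|Y_a(t)-Y_a(r)\|_{L^m(\Omega)}\lesssim_m|t-r|^{1/2}$. This follows from (7.1) when $|t-r|\ge a^{-2\beta}$, and is trivial otherwise. By Kolmogorov's criterion, the laws of $Y_a$ are tight in the closure of the smooth functions in $C^\alpha([0,1])$.

*Limits of the brackets.* By scaling, $G_a(\cdot)$ has the law of $G_1(a^{1/H}\cdot)$. Moreover $G_1(r)=e^{iw_r}g_r$, where $g_r$ is a fixed bounded functional of the shifted past increments $(W_{r-x}-W_r)_{x\ge0}$. The shift on white noise is ergodic, so
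$$\int_0^t|G_a|^2dr\to\kappa t\quad\text{in probability},\qquad\kappa=\mathbb E|g_0|^2.$$
By (7.1) and the Itô isometry,
$$\kappa=\lim_{a\to\infty}\mathbb E|Y_a(1)|^2=\int_{\mathbb R}e^{-|x|^{2H}/2}dx>0.$$

For $k=1,2$ we have $\mathbb E|\mathbb E_rG_1(r+x)^k|\to0$ as $x\to\infty$, uniformly in $r\ge0$. To see this, approximate $g_{r+x}^k$ in $L^1$ by a bounded functional of the increments of $W$ in $[r+x-x_0,r+x]$. Then integrate out the increments in $[r,r+x-x_0]$. They contribute to $w_{r+x}$ an independent Gaussian of variance $c(x^{2H}-x_0^{2H})$, which tends to infinity. Expanding the square now shows that $\int_0^tG_a^kdr\to0$ in $L^2(\Omega)$ for $k=1,2$.

*Asymptotic independence.* Let $\phi$ be a complex step function on $[0,1]$, and let $\psi$ be a real, compactly supported step function on $\mathbb R$. The stochastic integral
$$\mathcal M_a=\operatorname{Re}\int\phi G_a\,dW+\int\psi\,dW$$
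has uniformly bounded bracket. By the preceding limits, the bracket converges in probability to $V=\frac\kappa2\int|\phi|^2+\int\psi^2$. Since $\mathbb E\exp(i\mathcal M_a+\frac12\langle\mathcal M_a\rangle)=1$, we get $\mathbb Ee^{i\mathcal M_a}\to e^{-V/2}$.

The variables $e^{i\int\psi\,dW}$ span a dense subspace of $L^1(\sigma(W))$. Together with (7.1) and tightness, this shows the following. For every event $D\in\sigma(W)$ of positive probability, $Y_a$ converges in law under $\mathbb P(\cdot\,|D)$ to a nondegenerate complex Brownian motion $Y_\infty$.

Apply this to
$$D=\{\|Y_{a_M}-\lambda t\|_{C^\alpha}\ge\varepsilon\text{ for all }M\ge M_0\}.$$
If $\mathbb P(D)>0$, the portmanteau theorem gives $\mathbb P(\|Y_\infty-\lambda t\|_{C^\alpha}<\varepsilon)=0$. This is false, because Cameron–Martin paths lie in the support of Wiener measure in $C^\alpha$. Hence $\mathbb P(D)=0$. Take all $M_0$ and all rational $\lambda$ and $\varepsilon>0$ to conclude. ∎

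Since $\beta>\frac12$, we can choose $\rho\in(\frac12,\beta)$ with $3\rho>2\beta+\frac12$. Then also $2\rho>\beta+\frac12$. Choose $\gamma>\frac12$ for which $w$ is almost surely $(\rho,\gamma)$-irregular, and choose $\alpha\in(1-\gamma,\frac12)$. Fix a path satisfying (1.3) and Lemma 6.

We work with the norm $\|f\|_{\mathcal A}=\sum_{n\ne0}|n|^{-1/2}|\hat f(n)|$. For $e_n=e^{inx}$, $n=n_1+n_2\ne0$ and $I\subset[0,1]$, (1.3) gives
$$\Big\|\int_IB_t(e_{n_1},e_{n_2})dt\Big\|_{\mathcal A}\lesssim|I|^\gamma|nn_1n_2|^{1/2-\rho}\|e_{n_1}\|_{\mathcal A}\|e_{n_2}\|_{\mathcal A}.\tag{7.2}$$
In particular, $\int_IB_tdt$ has norm $O(|I|^\gamma)$ on $\mathcal A$.

Fix $\varepsilon\in(0,1)$ and $R\ge1$, and take the datum
$$f=\varepsilon a^{\beta/2}(e_M+e_{-M}+e_{M+1}+e_{-M-1}).$$
Then $\|f\|_{H^{-\beta}}\lesssim\varepsilon$ and $\|f\|_{\mathcal A}\lesssim M^{\beta-1/2}$. The part of $\int_0^tB_r(f,f)dr$ at frequencies $\pm1$ is
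$$\xi(t)=2i\varepsilon^2Y_a(t)e_1+\text{complex conjugate}.$$
The remaining part has frequencies of size about $2M$. By (7.2), its $C^\gamma_t\mathcal A$ norm is $O(M^{1/2+2\beta-3\rho})=o(1)$ as $M\to\infty$.

If $|n_1|\ge M$ and $n,n_2\ne0$, then $|nn_1n_2|\gtrsim M^2$. So (7.2) also gives
$$\Big\|\int_IB_t(f,g)dt\Big\|_{\mathcal A}\lesssim M^{1/2+\beta-2\rho}|I|^\gamma\|g\|_{\mathcal A}=o(1)|I|^\gamma\|g\|_{\mathcal A}.$$

Write the smooth solution with datum $f$ as $v=f+z$. For a function vanishing at time $0$, let $|z|_t$ be $t^\alpha$ times its $C^\alpha([0,t];\mathcal A)$ seminorm. This dominates its supremum norm on $[0,t]$. The preceding bounds and (2.4) give
$$|z-\xi|_t\le o(1)(1+|z|_t)+Ct^\gamma|z|_t^2,\qquad0<t\le1,\tag{7.3}$$
where $C$ is independent of $M$, $\varepsilon$ and $R$.

Choose $t_0\in(0,\varepsilon)$ with $Ct_0^\gamma R\le10^{-3}$. Let $M\to\infty$ along the subsequence from Lemma 6 with $\lambda=R/(\varepsilon^2t_0)$. Then
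$$|\xi|_{t_0}\to4R,\qquad|\hat\xi(t_0,1)|\to2R.$$
Since $z$ is $C^1$ in time, $t\mapsto|z|_t$ is continuous and tends to $0$ as $t\to0$. For large $M$, (7.3) excludes the value $|z|_t=10R$ for $t\le t_0$. Hence $|z|_{t_0}\le10R$, and (7.3) gives $|z-\xi|_{t_0}\le o(1)+R/10$. For large $M$ in the subsequence,
$$|\hat u(t_0,1)|=|\hat z(t_0,1)|\ge R.$$
Taking $\varepsilon=1/k$ and $R=k$ proves Theorem 2(c). ∎
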